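\documentclass[10pt]{article}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\DeclareMathOperator{\OO}{O}
\DeclareMathOperator{\oo}{o}
\DeclareMathOperator{\re}{Re}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}

\title{A short proof of the strong Szeg{\H o} theorem\\ for zeros of the zeta function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the theorem of Bourgade and Kuan that mesoscopic linear statistics of the zeta zeros converge to a Gaussian field with $\HH^{1/2}$ covariance. We remove the high frequencies of the test function, at a cost controlled by the trivial count of zeros. The explicit formula turns what remains into a Dirichlet polynomial of length $t^{\oo(1)}$, which behaves like a sum of independent variables. The same argument covers diverging variance and allows less regular test functions.
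\end{abstract}

\section{Introduction}

Since Montgomery's work on pair correlation \cite{Mon}, the zeros of $\zeta$ have been compared with the eigenvalues of large random matrices. At the scale of the mean spacing, Hughes and Rudnick \cite{HR} showed that linear statistics of the zeros have Gaussian moments up to an order limited by the Fourier support of the test function. At larger scales one finds true Gaussian limits: for the number of zeros in an interval, these are theorems of Selberg \cite{Sel} and Fujii \cite{Fuj}. For random unitary matrices, the strong Szeg{\H o} theorem says that smooth linear statistics are asymptotically Gaussian without any normalization, the variance being a squared $\HH^{1/2}$-norm (see \cite{DE}). Its analogue for $\zeta$ was obtained, under the Riemann hypothesis, by Bourgade and Kuan \cite{BK} and independently by Rodgers \cite{Rod}. The aim of this note is to prove it more simply.

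Let $\gamma$ run over the ordinates of the non-trivial zeros, with multiplicity, and let $\omega$ be uniform on $(1,2)$. Throughout, the scale $\lambda=\lambda_t$ is mesoscopic, meaning that
$$
\lambda\to\infty\quad\text{and}\quad L:=\frac{\log t}{\lambda}\to\infty\qquad\text{as }t\to\infty.
$$
Test functions are real, and $\hat f(\xi)=\frac1{2\pi}\int f(x)e^{-\ii\xi x}\rd x$. With $\gamma_t=\lambda(\gamma-\omega t)$, set\footnote{This is the normalization in which the theorems of \cite{BK} are stated. For smooth functions it gives $\langle f_1,f_2\rangle_{\HH^{1/2}}=-\frac1{2\pi^2}\iint f_1'(x)f_2'(y)\log|x-y|\,\rd x\rd y$. The constant $2/\pi^2$ displayed in \cite{BK} corresponds to the Fourier normalization $1/\pi$ of their Section 2.}
\begin{gather*}
S_t(f)=\sum_\gamma f(\gamma_t)-\frac{L}{2\pi}\int f,\\
\langle f_1,f_2\rangle_{\HH^{1/2}}=\re\int|\xi|\hat f_1(\xi)\overline{\hat f_2(\xi)}\,\rd\xi,
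\qquad
\sigma_t(f)^2=\int_{-L}^{L}|\xi||\hat f(\xi)|^2\rd\xi .
\end{gather*}
We write $\|h\|=\int(1+|x|)|h(x)|\rd x$, and likewise $\|\rd f\|=\int(1+|x|)|\rd f(x)|$. Our standing assumption is that $f$ has bounded variation, with
\begin{equation}\label{eqn:H}
\|f\|+\|\rd f\|<\infty .
\end{equation}

\begin{theorem}\label{thm:1}
Assume the Riemann hypothesis. Let $f_1,\dots,f_d$ be absolutely continuous functions with finite $\HH^{1/2}$-norm, satisfying (\ref{eqn:H}). Then $(S_t(f_1),\dots,S_t(f_d))$ converges in law, as $t\to\infty$, to the centered Gaussian vector with covariance matrix $(\langle f_i,f_j\rangle_{\HH^{1/2}})_{i,j}$.
\end{theorem}

When the variance diverges, jumps are allowed.

\begin{theorem}\label{thm:2}
Assume the Riemann hypothesis. If $f$ satisfies (\ref{eqn:H}) and $\sigma_t(f)\to\infty$, then the law of $S_t(f)/\sigma_t(f)$ tends to the standard Gaussian law.
\end{theorem}

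These statements contain Theorems 1 and 2 of \cite{BK}. There, $f$, $f'$ and $f''$ are assumed to exist and be $\OO(|x|^{-2-\delta})$ for large $|x|$, and bounded variation is required of $f'$ in the first theorem and of $f$ in the second. This implies (\ref{eqn:H}), and in the first case $f$ is Lipschitz. The further condition imposed on $\hat f$ in \cite{BK} need not be assumed.

The proof in \cite{BK} passes through the Helffer--Sj\"ostrand calculus, Selberg's formula for $\zeta'/\zeta$ and the Montgomery--Vaughan inequality. The proof in \cite{Rod}, which is the closest to ours, applies the explicit formula to a band-limited approximation of $f$, and produces Dirichlet polynomials whose length is a power of $t$. It then needs bounds on all moments of the number of zeros in microscopic intervals, a combinatorial analysis of products of prime powers, and a smoothing of the law of $\omega$ that has to be undone at the end. In return it gives convergence of all moments for compactly supported test functions, which is not claimed in \cite{BK} or here.

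None of these tools is needed for convergence in law. Cut off the frequencies of $f$ above $R$. The trivial count of zeros shows that this changes $S_t(f)$ in mean by $\OO(L/R)$, and by $\oo(L/R)$ if $f$ is absolutely continuous (Section 2). In both theorems this leaves room to take $R=\oo(L)$. The sum over primes then has length $t^{R/L}=t^{\oo(1)}$, so short that its moments can be matched term by term with those of a sum of independent variables, prime powers included (Section 3). The only arithmetic inputs are the three textbook facts (\ref{eqn:count}), (\ref{eqn:Weil}) and (\ref{eqn:PNT}). Section 4 is a supplement, not used for the two theorems, showing that one more first moment estimate removes the Riemann hypothesis.

The individual ingredients have all appeared before, and the simplification comes from combining them. The band-limited approximation and the bound $\OO(1/R)$ of Lemma \ref{lem:approx} come from \cite{Rod}, which builds on \cite{HR}. A first moment count of zeros is used in \cite{BK} to remove a compactly supported mollifier. Both papers contain versions of Lemma \ref{lem:var}. Truncating slightly below the natural scale is a familiar device, see \cite{FR,RS}, and so is the comparison of moments with an independent model, see \cite{Bil,Bou}.

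\section{Truncated explicit formula}

From now on $f$ is fixed and satisfies (\ref{eqn:H}), and $t$ is large, so that $\lambda\geq1$. The letter $C$ and the implied constants may depend on $f$, but not on $t$, $\lambda$, $\omega$ or the parameter $R\geq 1$ below.

Fix an even smooth function $\phi:\RR\to[0,1]$, equal to $1$ on $[-\frac12,\frac12]$ and supported in $[-1,1]$. Then $K(x)=\frac1{2\pi}\int\phi(\xi)e^{\ii\xi x}\rd\xi$ is a real, even Schwartz function of integral $1$. For any kernel $G$ write $G_R(x)=RG(Rx)$, and define
$$
g=f*K_R,\qquad\text{so that}\qquad \hat g(\xi)=\hat f(\xi)\phi(\xi/R).
$$
Since $\|h_1*h_2\|\leq\|h_1\|\|h_2\|$ and $\|G_R\|\leq\|G\|$, we have $\|g\|\leq C$. By (\ref{eqn:H}), both $f$ and $xf$ are integrable and of bounded variation. Hence $\hat f$ and $\hat g$ are continuously differentiable, and
\begin{equation}\label{eqn:decay}
|\hat f(\xi)|+|\hat f'(\xi)|+|\hat g(\xi)|+|\hat g'(\xi)|\leq\frac{C}{1+|\xi|}.
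\end{equation}
With $\Lambda$ the von Mangoldt function, our approximation to $S_t(f)$ is
$$
P_t=2\re\sum_{n\leq e^{\lambda R}}a_n n^{-\ii\omega t},\qquad
a_n=-\frac{\Lambda(n)}{\lambda\sqrt n}\,\hat g\left(\frac{\log n}{\lambda}\right).
$$
Note that $a_n=0$ for $n>e^{\lambda R}$.

\begin{proposition}\label{prop:explicit}
Under the Riemann hypothesis, for $1\leq R\leq L$,
$$
\E|S_t(f)-P_t|\leq C\left(L\|f-g\|+\frac1\lambda\right).
$$
\end{proposition}

\begin{proof}
{\it First step: the high frequencies.} We claim that, for any measurable $h$,
\begin{equation}\label{eqn:first}
\E\sum_\gamma|h(\gamma_t)|
=\frac1{\lambda t}\int|h(x)|\,\#\left\{\gamma:\ t<\gamma-\frac x\lambda<2t\right\}\rd x
\leq CL\|h\|.
\end{equation}
The equality is the change of variable $x=\lambda(\gamma-\omega t)$ in each term. For the inequality, recall \cite[Theorem 9.2]{Tit} that
\begin{equation}\label{eqn:count}
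\#\{\gamma\in[T,T+1]\}=\OO(\log(2+|T|)),
\end{equation}
so the cardinality in (\ref{eqn:first}) is at most $Ct\log(2t+|x|)\leq C(1+|x|)\,t\log t$. Taking $h=f-g$, and bounding the centering term trivially, we get
$$
\E|S_t(f)-S_t(g)|\leq CL\|f-g\|.
$$
By (\ref{eqn:first}), the sums defining $S_t(f)$ and $S_t(g)$ also converge absolutely, almost surely.

{\it Second step: the low frequencies.} We show that $S_t(g)=P_t+\OO(1/\lambda)$. Let $h(z)=\int\hat h(u)e^{\ii uz}\rd u$, where $\hat h$ is continuously differentiable with compact support and $\|h\|<\infty$. The classical explicit formula (see \cite[pp.~410--416]{MV}, or \cite[Section 3]{Rod} for this form) reads
\begin{multline}\label{eqn:Weil}
\sum_\rho h\left(\frac{\rho-1/2}{\ii}\right)
=\frac1{2\pi}\int h(r)\Omega(r)\rd r+h\left(\frac\ii2\right)+h\left(-\frac\ii2\right)\\
-\sum_{n\geq1}\frac{\Lambda(n)}{\sqrt n}\left(\hat h(\log n)+\hat h(-\log n)\right).
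\end{multline}
Here the non-trivial zeros $\rho$ are summed over $|\gamma|<V$ with $V\to\infty$, and, by Stirling's formula,
$$
\Omega(r):=\re\frac{\Gamma'}{\Gamma}\left(\frac14+\frac{\ii r}2\right)-\log\pi=\log(2+|r|)+\OO(1).
$$
Take $h(z)=g(\lambda(z-\omega t))$, for which $\hat h(u)=\lambda^{-1}e^{-\ii u\omega t}\hat g(u/\lambda)$. By the Riemann hypothesis the left side of (\ref{eqn:Weil}) is $\sum_\gamma g(\gamma_t)$. As $g$ is real, the last term, with its sign, is $P_t$.

The function $\log(2+|r|)$ is Lipschitz, so $\Omega(\omega t+x/\lambda)=\log t+\OO(1+|x|)$. The integral term therefore equals
$$
\frac1{2\pi\lambda}\int g(x)\,\Omega\left(\omega t+\frac x\lambda\right)\rd x=\frac L{2\pi}\int g+\OO\left(\frac{\|g\|}\lambda\right).
$$
Finally, one integration by parts, (\ref{eqn:decay}) and $R\leq\lambda R\leq\log t$ give
$$
\left|h\left(\pm\frac\ii2\right)\right|
=\left|\int_{-R}^R\hat g(\xi)e^{-\lambda\xi(\ii\omega t\pm1/2)}\rd\xi\right|
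\leq\frac{e^{\lambda R/2}}{\lambda t}\int_{-R}^R|\hat g'|
\leq\frac{CR}{\lambda\sqrt t}\leq\frac C\lambda .
$$
This proves the second step, and the proposition.
\end{proof}

It remains to estimate $\|f-g\|$.

\begin{lemma}\label{lem:approx}
We have $\|f-f*K_R\|\leq C/R$. If $f$ is absolutely continuous, then $R\|f-f*K_R\|\to0$ as $R\to\infty$.
\end{lemma}

\begin{proof}
The function $G(x)=\mathbf 1_{x>0}-\int_{-\infty}^xK$ decays rapidly and is odd away from $0$. The distributional derivative of $G(Rx)$ is $\delta_0-K_R$, so
$$
R\,(f-f*K_R)=G_R*\rd f,
$$
which has norm at most $\|G\|\|\rd f\|$. If $\rd f=f'\rd x$, then $\int G=0$ gives
$$
\|G_R*f'\|\leq\int|G(y)|\,\|f'(\cdot-y/R)-f'\|\,\rd y .
$$
The inner norm is at most $(2+|y|)\|f'\|$, and tends to $0$ by continuity of translations. Dominated convergence concludes the proof.
\end{proof}

\section{Central limit theorems}

We first compare $\sigma_t=\sigma_t(f)$ with the quantity $v_t\geq0$ defined by $v_t^2=2\sum_n|a_n|^2$.

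\begin{lemma}\label{lem:var}
For $1\leq R\leq L$,
$$
|v_t^2-\sigma_t^2|\leq2\int_{R/2}^L\xi|\hat f(\xi)|^2\rd\xi+\frac C{\lambda^2}.
$$
\end{lemma}

\begin{proof}
The prime number theorem in the form $\sum_{p\leq x}\log p=x+\OO(x/\log^3x)$ (see \cite[Chapter 6]{MV}) gives, by partial summation,
\begin{equation}\label{eqn:PNT}
M(y):=\sum_{\log n\leq y}\frac{\Lambda(n)^2}{n}=\frac{y^2}2+\OO(1),\qquad y\geq0,
\end{equation}
the higher prime powers contributing $\OO(1)$. The function $F=|\hat g|^2$ is even and compactly supported, and $\int|F'|\leq C$ by (\ref{eqn:decay}). Therefore
$$
v_t^2=-\frac2{\lambda^2}\int_0^\infty M(\lambda\xi)F'(\xi)\rd\xi
=2\int_0^\infty\xi F(\xi)\rd\xi+\OO(\lambda^{-2}).
$$
The lemma follows because $0\leq F\leq|\hat f|^2$, with $F=|\hat f|^2$ on $[0,R/2]$ and $F=0$ on $[L,\infty)$.
\end{proof}

The next lemma is the source of the Gaussian law.

\begin{lemma}\label{lem:CLT}
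If $1\leq R=\oo(L)$ and $\liminf v_t>0$, then $P_t/v_t$ converges in law to a standard Gaussian variable.
\end{lemma}

\begin{proof}
Let $X=e^{\lambda R}=t^{R/L}=t^{\oo(1)}$. Take independent variables $U_p$, uniform on the unit circle and indexed by the primes, and extend them by $U_{mn}=U_mU_n$. Set
$$
Z=2\re\sum_{n\leq X}a_nU_n=\sum_{p\leq X}Z_p,\qquad Z_p=2\re\sum_{j\geq1}a_{p^j}U_p^j .
$$
The $Z_p$ are independent and centered, their variances add up to $v_t^2$, and
$$
|Z_p|\leq\frac{C\log p}{\lambda(\sqrt p-1)}\leq\frac C\lambda .
$$
Cumulants are additive over independent variables, and by H\"older's inequality the $k$th cumulant of $Z_p$ is $\OO_k(\E|Z_p|^k)$. For $k\geq3$, the $k$th cumulant of $Z/v_t$ is thus $\OO_k((\lambda v_t)^{2-k})$, which tends to $0$. So the moments of $Z/v_t$ converge to those of a standard Gaussian.

Now fix $k\geq1$. Expanding $P_t^k$ gives at most $(2X)^k$ terms $c\,(m/n)^{\ii\omega t}$, with integers $1\leq m,n\leq X^k$ and $|c|\leq C^k$. The corresponding term of $Z^k$ is $c\,\overline{U_m}U_n$. If $m=n$, both equal $c$. If $m\neq n$, then $\E\,\overline{U_m}U_n=0$, while
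$$
\left|\E\,(m/n)^{\ii\omega t}\right|\leq\frac2{t|\log(m/n)|}\leq\frac{2X^k}t .
$$
Hence $\E P_t^k-\E Z^k=\OO_k(X^{2k}/t)\to0$, and the method of moments applies to $P_t/v_t$.
\end{proof}

Each theorem now comes down to a choice of $R$.

\begin{proof}[Proof of Theorem \ref{thm:2}]
Take $R=L/\sqrt{\sigma_t}$, so that $R=\oo(L)$. By (\ref{eqn:decay}) we have $\sigma_t^2=\OO(\log L)$, so $R\geq1$ for large $t$. Lemma \ref{lem:var} and (\ref{eqn:decay}) give $v_t^2=\sigma_t^2+\OO(\log\sigma_t)$, so $v_t/\sigma_t\to1$. By Lemma \ref{lem:CLT}, $P_t/\sigma_t$ is asymptotically a standard Gaussian. The same then holds for $S_t(f)/\sigma_t$, since Proposition \ref{prop:explicit} and Lemma \ref{lem:approx} give $\E|S_t(f)-P_t|=\OO(\sqrt{\sigma_t})=\oo(\sigma_t)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:1}]
The map $S_t$ is linear, and the hypotheses are stable under linear combinations. By the Cram\'er--Wold theorem it is enough to treat one function $f\neq0$, for which $0<\|f\|_{\HH^{1/2}}<\infty$. Set
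$$
\eta=\sup_{r\geq\sqrt L}r\|f-f*K_r\|,\qquad R=\sqrt L+L\sqrt\eta .
$$
Lemma \ref{lem:approx} gives $\eta\to0$, so $R=\oo(L)$. As $R\to\infty$, the integral in Lemma \ref{lem:var} is bounded by the tail of a convergent integral, and $v_t\to\|f\|_{\HH^{1/2}}$. By Lemma \ref{lem:CLT}, $P_t$ converges in law to a centered Gaussian with variance $\|f\|_{\HH^{1/2}}^2$. Finally $L\|f-g\|\leq L\eta/R\leq\sqrt\eta$, so $\E|S_t(f)-P_t|\to0$ by Proposition \ref{prop:explicit}.
\end{proof}

\section{Zeros off the critical axis}

Maples and Rodgers \cite{MR} proved Theorem \ref{thm:2} unconditionally for compactly supported $f$. They also report earlier unconditional results of Bourgade, Kuan and Radziwi{\l}{\l}, then unpublished. As in \cite{MR}, we pair each zero with its reflection and use a zero density theorem, but here a first moment is enough, and bounded variance is covered too.

\begin{proposition}
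Theorems \ref{thm:1} and \ref{thm:2} hold without the Riemann hypothesis, $\gamma$ running over the ordinates of all non-trivial zeros.
\end{proposition}

\begin{proof}
Write $\rho=\frac12+b+\ii\gamma$. The hypothesis was used only to identify the left side of (\ref{eqn:Weil}), which is $\sum_\rho g(\gamma_t-\ii\lambda b)$, with $\sum_\rho g(\gamma_t)$. Expand the entire function $g$ around $\gamma_t$. The linear terms cancel by the symmetry $b\mapsto-b$ of the zeros, so the two sums differ by at most
$$
D=\sum_{k\geq2}\frac{\lambda^k}{k!}\sum_\rho|b|^k|g^{(k)}(\gamma_t)| .
$$
Since $R=\oo(L)$ in both proofs, it suffices to show that $\E D=\OO(R/L)$ for $1\leq R\leq L/8$. The constants below do not depend on $k$.

Selberg's density theorem (\cite{Sel}, see also \cite[\S 9.19]{Tit}) states that, uniformly in $y\geq0$ and $T\geq2$, there are $\OO(T^{1-y/4}\log T)$ zeros with $|b|>y$ and $|\gamma|\leq T$. Integrating against $ky^{k-1}\rd y$ gives
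$$
\sum_{|\gamma|\leq T}|b|^k\leq C\,k!\,4^k\,T(\log T)^{1-k}.
$$
Change variables as in (\ref{eqn:first}), and apply this bound with $T=2t+|x|$, which lies between $t$ and $2t(1+|x|)$. We obtain
$$
\E D\leq C\sum_{k\geq2}4^kL^{1-k}\|g^{(k)}\| .
$$
Now $g^{(k)}=R^{k-1}(K^{(k-1)})_R*\rd f$. Three integrations by parts in the Fourier integral for $K^{(k-1)}$ give $|K^{(k-1)}(x)|\leq Ck^3(1+|x|)^{-3}$, so $\|g^{(k)}\|\leq Ck^3R^{k-1}$. Hence $\E D\leq C\sum_{k\geq2}k^3(4R/L)^{k-1}=\OO(R/L)$.
\end{proof}

\end{document}
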